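\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\def\C{\mathbb C}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\R{\mathbb R}\def\Q{\mathbb Q}
\def\e{\mathbf e}\def\HH{\mathbb H}
\def\P{\mathcal P}\def\D{\mathcal D}\def\B{\mathcal B}\def\E{\mathcal E}
\def\QQ{\mathcal Q}\def\SS{\mathcal S}\def\OO{\mathcal O}
\def\tc{\tilde c}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Gauss summation and Macdonald's integrals for the root systems of Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Gauss summation theorem and evaluate the Macdonald--Mehta integral for the deformed root systems of all basic Lie superalgebras. Outside type $A$ we also evaluate the Selberg integral. For $D(2,1;a)$, $F(4)$ and $G(3)$ the evaluations are new, and they solve a problem of Feigin, Halln\"as and Veselov. As a function of the spectral parameter, our hypergeometric function satisfies the invariance conditions of the Harish-Chandra isomorphism for supersymmetric spaces. The proofs are uniform, and are based on a shift operator in the trigonometric Cherednik algebra.
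\end{abstract}
\maketitle

\section{Introduction}

Harish-Chandra determined both the eigenvalues and the eigenfunctions of the invariant differential operators on a symmetric space. A spherical function is a sum of series indexed by the Weyl group and weighted by the $c$-function. Heckman and Opdam showed that this sum makes sense for arbitrary root multiplicities. There is then no group to explain why it equals $1$ at the origin. That it does is Opdam's Gauss summation theorem \cite{O2}. It is a close relative of Macdonald's constant term and Mehta conjectures \cite{M}, which Opdam also proved \cite{O1}.

For supersymmetric spaces, the eigenvalues were described by Reif, Sahi, Serganova and Sherman \cite{RSSS}: each singular root adds a difference condition to Weyl group invariance. Arbitrary multiplicities were introduced by Sergeev and Veselov \cite{SV1}, who deformed each of Serganova's generalized root systems \cite{Se} into a family of Calogero--Moser operators. Explicit evaluations have so far been confined to the two classical series. Feigin, Halln\"as and Veselov deduced their Macdonald--Mehta integrals from the Dotsenko--Fateev formula \cite{DF}, and posed the exceptional cases as a problem \cite[\S7]{FHV}. Opdam's proof does not carry over. It shifts the multiplicities by integers, whereas here the multiplicities are tied to one another and to the inner product.

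\subsection{Hypergeometric functions}
Let $R=R_0\sqcup R_1$ be a deformed root system with multiplicity function $k$ in an $n$-dimensional Euclidean space $V$ (Definition \ref{def}). Here $R_0$ is an ordinary root system with Weyl group $W$, while the \emph{singular} roots $\alpha\in R_1$ have $k_\alpha=-1$ and need not define symmetries. We assume that $k$ is generic (Definition \ref{generic}). For the Lie superalgebra families this assumption is removed in Remark \ref{param}.

We regard $\alpha\in V$ as the function $(\alpha,x)$, and write $\lambda^2=(\lambda,\lambda)$ and $\lambda_\alpha=2(\lambda,\alpha)/\alpha^2$. Fix a chamber $C$, with positive roots $R^+$ and base $\Sigma$, and let $N=|R_1^+|$. Put
\[
L=\Delta+\sum_{\alpha\in R^+}k_\alpha\coth\frac\alpha2\;\partial_\alpha,\qquad \rho=\frac12\sum_{\alpha\in R^+}k_\alpha\alpha .
\]
Call $\lambda\in V_\C$ \emph{non-resonant} if $\eta^2\ne2(\lambda,\eta)$ for all $\eta\in\N\Sigma\setminus\{0\}$. Then the equation $(L+\rho^2)\Phi=\lambda^2\Phi$ has a unique formal solution
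\[
\Phi(\lambda)=e^{\lambda-\rho}\Big(1+\sum_{\eta\in\N\Sigma\setminus\{0\}}\Gamma_\eta(\lambda)e^{-\eta}\Big).
\]
With the convention $k_\alpha=0$ for $\alpha\notin R$, define
\[
\tc(\lambda)=\prod_{\alpha\in R^+}\frac{\Gamma(\lambda_\alpha+\frac12k_{\alpha/2})}{\Gamma(\lambda_\alpha+\frac12k_{\alpha/2}+k_\alpha)} .
\]
A singular root contributes the factor $\lambda_\alpha-1$.

\begin{thm}\label{A}
The sum
\[
F(\lambda,x)=\sum_{w\in W}\frac{\tc(w\lambda)}{\tc(\rho)}\,\Phi(w\lambda,x),
\]
which converges for generic $\lambda$ and $x\in C$, extends to a function on $V_\C\times V$ that is entire in $\lambda$, analytic in $x$, and $W$-invariant in each. It has the following properties.
\begin{enumerate}
\item $F(\lambda,0)=1$ for all $\lambda$.
\item For $\alpha\in R_1$ we have $\partial_\alpha F=0$ when $(\alpha,x)=0$, and
\begin{equation}\label{inv}
F(\lambda+\tfrac12\alpha,x)=F(\lambda-\tfrac12\alpha,x)\quad\text{when }(\lambda,\alpha)=0 .
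\end{equation}
\item Suppose that $\mu\in V$ has $\mu_\beta\in\Z$ for all $\beta\in R_0$, that $\rho+\mu$ is non-resonant, and that $P=\Phi(\rho+\mu)$ is a $W$-invariant finite sum. Then $P(0)=\tc(\rho)/\tc(\rho+\mu)$.
\end{enumerate}
\end{thm}

For a supersymmetric space, $R$ is twice the restricted root system, and \eqref{inv} is the condition of \cite{RSSS} at a singular root of multiplicity $(0|2)$. The same condition occurs in \cite{CV,SV1}. For integer multiplicities $F$ is an average of Baker--Akhiezer functions \cite{CV,Ch}. For the super Jacobi polynomials of type $BC$, an evaluation formula as in (3) is \cite[Thm.~7.4]{SV2}. We know of no earlier form of (1) for general multiplicities, even in the classical series.

\subsection{Macdonald--Mehta and Selberg integrals}
As in \cite{FHV}, we avoid the poles by shifting the contour. Choose $y\in C$ with $(\alpha,y)<2\pi$ for all $\alpha\in R^+$, and set
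\[
M(R)=\frac1{(2\pi)^{n/2}}\int_{V+iy}e^{-x^2/2}\prod_{\alpha\in R^+}(-i\alpha)^{2k_\alpha}\,dx,\qquad
I(R)=\int_{V+iy}\prod_{\alpha\in R^+}\Big(-2i\sinh\frac\alpha2\Big)^{2k_\alpha}dx .
\]
Each base has positive real part, and we take principal powers. A subscript $0$ will denote the objects attached to $R_0$. The constant
\[
\kappa=\tc(\rho)/\tc_0(\rho_0)
\]
is a rational function of the multiplicities and the inner product.

\begin{thm}\label{B}
We have $M(R)=(-1)^N\kappa^{-1}\prod_{\alpha\in R_1^+}(2/\alpha^2)\cdot M(R_0)$. Consequently
\begin{equation}\label{mm}
M(R)=\prod_{\alpha\in R^+}\Big(\frac{\alpha^2}2\Big)^{k_\alpha}\frac{\Gamma(1-\rho_\alpha-\frac12k_{\alpha/2})}{\Gamma(1-\rho_\alpha-\frac12k_{\alpha/2}-k_\alpha)} .
\end{equation}
\end{thm}

Now suppose that $R_0$ spans $V$, which holds in every family except type $A$. Let $\varpi_1,\dots,\varpi_n$ be the basis dual to the base $\Pi$ of $R_0^+$, in any order. Call $C$ \emph{distinguished} if it contains $\varpi_1+s\varpi_2+\dots+s^{n-1}\varpi_n$ for small $s>0$. By Lemma \ref{rho} there is a positive number
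\begin{equation}\label{gamma}
\gamma=\lim_{\epsilon\to0}\frac{\tc(\epsilon-\rho)}{\prod_{\sigma\in\Sigma}(\epsilon,\sigma)} .
\end{equation}

\begin{thm}\label{C}
If $R_0$ spans $V$ and $C$ is distinguished, then
\[
I(R)=\frac{(-1)^N\,\gamma}{\kappa\,\gamma_0\,[\Z R:\Z R_0]}\;I(R_0).
\]
\end{thm}

The integral $I(R_0)$ is a known product of Gamma functions \cite{BHO}. In type $BC$, the integral $I(R)$ is of Dotsenko--Fateev type. The exceptional cases are written out in Section \ref{exc}. For example, $D(2,1;a)$ gives
\begin{equation}\label{d21}
\int_{\R^3+iy}\frac{\prod_{j}(-2i\sinh x_j)^{2-2s_j}}{\prod_{\pm,\pm}\big(2\sinh\frac{x_1\pm x_2\pm x_3}2\big)^{2}}\,dx=\frac14\prod_{j=1}^3\frac{\Gamma(s_j)^2}{\Gamma(2s_j)}
\end{equation}
whenever $s_j>1$ and $\frac1{s_1}+\frac1{s_2}+\frac1{s_3}=2$. Here $y_2,y_3>0$ and $y_2+y_3<y_1<\pi$.

We do not treat $q$-analogues, or the norms of non-constant eigenfunctions.

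\subsection{Methods of proof}
We construct a differential operator $\SS$ of order $N$ that intertwines $L_0$ with $L$. In the rational case this was done by Berest and Chalykh \cite{BC}, and from them we take the idea of looking for $\SS$ in a right ideal of a Cherednik algebra. Their argument uses ad-nilpotence, which fails in the trigonometric case. We replace it by a spectral projection of the kind used in \cite{Ch}, followed by a bound on the order. A trigonometric example in rank two was found in \cite{FV}.

The central fact is that $(\SS f)(0)=\kappa f(0)$ for every invariant function $f$. This yields Theorem \ref{A}. Its rational limit yields Theorem \ref{B}; for integer multiplicities, the link between a value at the origin and the Mehta integral is due to \cite{FHV}. For Theorem \ref{C} we use $F$ to show that the integrands of $I(R)$ and $I(R_0)$ are proportional modulo an exact form.

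\subsection{Outline of paper}
Section \ref{s2} concerns deformed root systems, and Section \ref{s3} the Cherednik algebra. The shift operator is constructed in Section \ref{s4}. Theorem \ref{A} is proved in Section \ref{s5}, and Theorems \ref{B} and \ref{C} in Section \ref{s6}.

\section{Deformed root systems}\label{s2}

\subsection{Definition and examples}
A \emph{chamber} is a component of the complement of the root hyperplanes.

\begin{definition}\label{def}
A \emph{deformed root system} is a finite spanning set $R=R_0\sqcup R_1\subset V\setminus\{0\}$ with $R_i=-R_i$, together with a function $k:R\to\R$, such that:
\begin{enumerate}
\item[(a)] $R_0$ is a root system in its span, possibly non-reduced. Its Weyl group $W$ preserves $R_1$ and $k$, and $\alpha_\beta\in\Z$ for $\alpha\in R$, $\beta\in R_0$.
\item[(b)] For $\alpha\in R_1$ we have $k_\alpha=-1$ and $\R\alpha\cap R=\{\pm\alpha\}$.
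\item[(c)] For every chamber $C$, the positive roots $R_C^+$ lie in $\N\Sigma_C$ for a linearly independent subset $\Sigma_C\subset R^+_C$.
\item[(d)] For $\alpha\in R_1^+$, the function $\sum_{\beta\in R^+\setminus\{\alpha\}}k_\beta(\alpha,\beta)\coth\frac\beta2$ vanishes on the hyperplane $\alpha=0$.
\end{enumerate}
\end{definition}

Every singular root lies in some $\Sigma_C$, and is therefore primitive in $\Z R$.

\begin{example}\label{fam}
The following are the deformations of \cite[\S2]{SV1}, where the multiplicities have the opposite sign. Inner products that are not listed are zero.
\begin{enumerate}
\item $BC(p,q)$. Take the root system $BC_{p+q}$ on a basis with $\varepsilon_i^2=1$, $\delta_j^2=t$, and let $R_1=\{\pm\varepsilon_i\pm\delta_j\}$. The multiplicities satisfy
\[
k_{\varepsilon_i\pm\varepsilon_j}=-t,\quad k_{\delta_i\pm\delta_j}=-\tfrac1t,\quad k_{\varepsilon_i}=tk_{\delta_j},\quad 2k_{2\varepsilon_i}-1=t(2k_{2\delta_j}-1).
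\]
The differences of basis vectors form the system of type $A$.
\item $D(2,1;a)$. Let $\varepsilon_j^2=a_j$ for $j=1,2,3$, and $A=a_1+a_2+a_3$. Then $R_0=\{\pm2\varepsilon_j\}$, $R_1=\{\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3\}$, and $k_j:=k_{2\varepsilon_j}=1-A/(2a_j)$.
\item $F(4)$. Let $\varepsilon_j^2=1$, $\delta^2=3t$. Then $R_0=B_3\cup\{\pm\delta\}$, $R_1=\{\frac12(\pm\delta\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3)\}$, and
\[
k_{\varepsilon_i}=-\tfrac{1+3t}2,\quad k_{\varepsilon_i\pm\varepsilon_j}=\tfrac{1-3t}4,\quad k_\delta=\tfrac{t-1}{2t}.
\]
\item $G(3)$. Let $\varepsilon_1+\varepsilon_2+\varepsilon_3=0$, $\varepsilon_j^2=2$, $(\varepsilon_i,\varepsilon_j)=-1$ for $i\ne j$, and $\delta^2=2t$. Then $R_0=G_2\cup\{\pm\delta,\pm2\delta\}$, $R_1=\{\pm\delta\pm\varepsilon_j\}$, and
\[
k_{\varepsilon_i}=-1-2t,\quad k_{\varepsilon_i-\varepsilon_j}=\tfrac{1-2t}3,\quad k_\delta=-2-\tfrac1t,\quad k_{2\delta}=\tfrac{t-1}{2t}.
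\]
\end{enumerate}
Condition (d) is the residue of the main identity of \cite{SV1} along $\alpha=0$. One can also check it directly: $k_\beta(\alpha,\beta)$ sums to zero over each $\alpha$-string of roots.
\end{example}

\begin{definition}\label{generic}
We call $k$ \emph{generic} if the numbers $k_\beta$, $\beta\in R_0$, are negative, and no nontrivial combination of them with non-negative rational coefficients is rational.
\end{definition}

In each family of Example \ref{fam}, the multiplicities are negative on a nonempty open set of parameters. They are generic at the points of that set with algebraically independent coordinates.

\subsection{Weyl vectors}
Fix a chamber $C_0$ of $R_0$, and call the chambers of $R$ inside it \emph{dominant}. Our fixed chamber is dominant. We add a subscript $C$ to $\rho$, $\tc$, $\Sigma$ when the chamber varies. Put
\[
\nu_C=\frac12\sum_{\alpha\in R_{1,C}^+}\alpha,\qquad \tc_{1,C}(\lambda)=\prod_{\alpha\in R_{1,C}^+}(\lambda_\alpha-1).
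\]
For dominant $C$ we have $\rho_C=\rho_0-\nu_C$ and $\tc_C=\tc_0\,\tc_{1,C}$.

\begin{lemma}\label{rho}
Let $\alpha\in R_C^+$ with $\alpha/2\notin R$.
\begin{enumerate}
\item We have $(\rho_C)_\alpha\le k_\alpha+2k_{2\alpha}$, with equality exactly when $\alpha\in\Sigma_C$.
\item The number $\rho_C^2$ does not depend on $C$.
\item The limit \eqref{gamma} exists and is positive.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha\in\Sigma_C$. If $\alpha\in R_0$, equality holds because $s_\alpha$ permutes the positive roots not proportional to $\alpha$. If $\alpha\in R_1$, it follows from (d) on letting $x\to\infty$ inside the wall $\alpha=0$ of $C$. In both cases, crossing this wall replaces $\rho_C$ by $s_\alpha\rho_C$, which gives (2).

If $\alpha\notin\Sigma_C$, move from a generic point of $C$ in the direction $-\alpha$ until reaching $\alpha=0$. At least one wall is crossed on the way. Each crossing changes a root $\beta$ with $(\beta,\alpha)>0$ from positive to negative, and so increases $(\rho_C,\alpha)$ because $k<0$. In the last chamber $\alpha$ is simple. This proves (1).

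By (1), every argument of a Gamma function in $\tc(-\rho)$ is positive, except that each simple root contributes one zero argument to the denominator. This proves (3).
\end{proof}

\subsection{The zonotope}
Let
\[
\theta=\prod_{\alpha\in R_1^+}(e^{\alpha/2}-e^{-\alpha/2}),\qquad Z=(\nu_C+\Z R)\cap\sum_{\alpha\in R_1^+}[-\tfrac12,\tfrac12]\,\alpha .
\]
The convex hull of $Z$ is the Newton polytope of $\theta$, and its vertices are the $\nu_{C'}$ for all chambers $C'$. The function $\theta$ is $W$-invariant, since a reflection fixes it up to sign and it does not vanish identically on the mirror.

Each $\beta\in R_0$ is orthogonal to $\nu_{C'}$ when $\beta=0$ is a wall of $C'$. Hence $(\nu_C)_\beta\in\Z$. Fix a finitely generated group $\Lambda\subset V$ that contains $R$ and $\nu_C$, and satisfies $\mu_\beta\in\Z$ for $\mu\in\Lambda$, $\beta\in R_0$. Let $\P$ be the span of the $e^\mu$, $\mu\in\Lambda$. The letter $Y$ will denote a $W$-stable intersection of a convex polytope with a coset of $\Z R$ in $\Lambda$, and $\P_Y$ the span of the $e^\mu$, $\mu\in Y$.

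\section{The Cherednik algebra and quasi-invariant operators}\label{s3}

\subsection{The Cherednik algebra}
We refer to \cite{C,O3}. Let $\D$ be the algebra of differential operators with coefficients in $\P_{reg}=\P[u_\beta:\beta\in R_0]$, where $u_\beta=(e^\beta-1)^{-1}$. The Cherednik operators
\[
T_\xi=\partial_\xi+(\rho_0,\xi)+\sum_{\beta\in R_0^+}k_\beta(\beta,\xi)\,u_\beta(1-s_\beta)\ \in\D\rtimes W
\]
commute. So $p(T)$ is defined for every polynomial $p\in\C[\lambda]$ on $V$. For $\beta\in\Pi$,
\begin{equation}\label{hecke}
s_\beta\,p(T)-(s_\beta p)(T)\,s_\beta=(k_\beta+2k_{2\beta})\,\frac{p-s_\beta p}{\lambda_\beta}(T).
\end{equation}
The $T_\xi$ and $W$ generate the graded Hecke algebra $\mathbf H$, in which $\C[\lambda]^W$ is central. Together with $\P$ they generate the Cherednik algebra $\HH$, which preserves analytic functions on $V$. The products $w\,p(T)$, with $p$ a monomial, form a basis of $\D\rtimes W$ over $\P_{reg}$.

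Let $\e=|W|^{-1}\sum_w w$. The space $\HH_Y=\P_Y\mathbf H$ is an $\mathbf H$-bimodule, because divided differences preserve $\P_Y$. Every element of $\e\HH_Y$ is uniquely $\e\,a(x,T)$ with $a\in\P_Y\otimes\C[\lambda]$, where the $T_\xi$ are placed on the right. Its order is the degree of $a$ in $\lambda$.

We identify $\B=\e\HH\e$ with an algebra of $W$-invariant elements of $\D$. Under this identification $\sum_i T_{\xi_i}^2\e=L_0+\rho_0^2$, for an orthonormal basis $\xi_i$. Each $X\in\B$ is uniquely a finite sum
\begin{equation}\label{pbw}
X=\sum_\mu e^\mu p_\mu(T)\,\e,
\end{equation}
and its support $\{\mu:p_\mu\neq0\}$ is $W$-stable. On $C_0$ we expand each $u_\beta$ in powers of $e^{-\beta}$. Induction on the degree gives
\begin{equation}\label{asym}
p(T)\,\e=\Big(p(\partial+\rho_0)+\sum_{\eta\in\N R_0^+\setminus\{0\}}e^{-\eta}q_\eta(\partial)\Big)\e .
\end{equation}

\subsection{Heckman--Opdam functions}
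We use two facts about $R_0$; see \cite[Part I, Ch.~4]{HS} and \cite{O2}.
\begin{enumerate}
\item[(H1)] The $W$-invariant analytic solutions of the system $p(T)f=p(\lambda)f$, $p\in\C[\lambda]^W$, are the multiples of one function $F_0(\lambda)$. It is entire and $W$-invariant in $\lambda$, and $F_0(\lambda,0)=1$.
\item[(H2)] If $\lambda_\beta\notin\Z$ for all $\beta\in R_0$, then $\Phi_0(\lambda)$ is defined by continuation in $\lambda$, converges on $C_0$, and solves the same system. On $C_0$ we have
\[
F_0(\lambda)=\sum_{w\in W}\frac{\tc_0(w\lambda)}{\tc_0(\rho_0)}\,\Phi_0(w\lambda).
\]
\end{enumerate}
These hold when $\tc_0(\rho_0)\ne0$ and $k$ is non-singular in the sense of \cite{DJO}. Both conditions follow from Definition \ref{generic}. Note that $F_0(\rho_0)=1$.

Call $\lambda$ \emph{good} if $\lambda_\beta\notin\Z$ for $\beta\in R_0$, if $w\lambda-\lambda\notin\Lambda$ for $w\ne1$, and if $\tc_0$ has no zero on $\lambda+\Lambda$. Every point of $\rho_0+\Lambda$ is good, and $\tc_0$ is finite there. Indeed, $(\rho_0)_\beta$ for $\beta\in R_0^+$, and some coordinate of $\rho_0-w\rho_0$ in the basis $\Pi$, are nontrivial non-negative rational combinations of multiplicities.

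For good $\lambda$ let $\E(\lambda)=\sum_{\nu\in\Lambda}\B F_0(\lambda+\nu)$. On $C_0$, each $f\in\E(\lambda)$ is uniquely a sum $\sum_wf_w$, where $f_w$ is a series with exponents in $w\lambda-\rho_0+\Lambda$.

\begin{lemma}\label{inj}
If $f\in\E(\lambda)$ and $f_1=0$, then $f=0$.
\end{lemma}
\begin{proof}
Such $f$ form a $\B$-submodule. It is locally finite over $\C[\lambda]^W$, because each $\e\HH_Y\e$ is a finitely generated right $\C[\lambda]^W$-module. If it is nonzero, it therefore contains a joint eigenfunction, and so some $F_0(\mu)$ by (H1). By \eqref{asym}, a maximal exponent of $F_0(\mu)$ lies in $W\mu-\rho_0$. So we may assume $\mu\in\lambda+\Lambda$. Then $F_0(\mu)_1$ is a nonzero multiple of $\Phi_0(\mu)$, which is a contradiction.
\end{proof}

\subsection{Quasi-invariant operators}
Call $X\in\D\rtimes W$ \emph{quasi-invariant} if $\partial_\alpha X\in(1-e^\alpha)(\D\rtimes W)$ for all $\alpha\in R_1$. The quasi-invariant elements of $\e\HH_Y$ form a right $\mathbf H$-module $\QQ_Y$. Define operators on $\P_Y$ and on $\P_Y\otimes\C[\lambda]$ by
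\[
A_\xi=\partial_\xi-(\rho_0,\xi)+\sum_{\beta\in R_0^+}k_\beta(\beta,\xi)\big(s_\beta-u_\beta(1-s_\beta)\big),\qquad D_\xi=(\lambda,\xi)+A_\xi .
\]
Here $s_\beta$ acts on $\P_Y$ only.

\begin{lemma}\label{lin}
For $X=\e\,a(x,T)$ we have $\partial_\xi X=|W|^{-1}\sum_w w\,(D_{w^{-1}\xi}a)(x,T)$. Hence $X$ is quasi-invariant if and only if
\begin{equation}\label{sys}
D_\alpha a\equiv0\pmod{1-e^\alpha}\qquad\text{for all }\alpha\in R_1 .
\end{equation}
\end{lemma}
\begin{proof}
For $f\in\P$, the definition of $T_\xi$ gives
\[
\partial_\xi\circ f=(\partial_\xi f)+f\,\big(T_\xi-(\rho_0,\xi)\big)-\sum_\beta k_\beta(\beta,\xi)\big(u_\beta f-s_\beta\circ u_{-\beta}(s_\beta f)\big).
\]
Insert this in $\partial_\xi\e f=|W|^{-1}\sum_w w\,\partial_{w^{-1}\xi}\circ f$. In the last term replace $w$ by $ws_\beta$, which changes the sign of $(\beta,w^{-1}\xi)$. Since $u_\beta+u_{-\beta}=-1$, the formula follows. For the second claim, compare coefficients in the basis $w\,p(T)$.
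\end{proof}

\begin{lemma}\label{stable}
We have $L\,\QQ_Y\subset\QQ_Y$.
\end{lemma}
\begin{proof}
Let $X=\e\,a(x,T)\in\QQ_Y$. Then $L_0X\in\e\HH_Y$, and by Lemma \ref{lin},
\[
(L_0-L)X=\e\sum_{\alpha\in R_1^+}\coth\frac\alpha2\;(D_\alpha a)(x,T).
\]
This lies in $\e\HH_Y$ by \eqref{sys}, because $(1+e^\alpha)g$ and $(1-e^\alpha)g$ have the same Newton polytope.

Now fix $\alpha\in R_1^+$ and invert the elements of $\P$ coprime to $1-e^\alpha$. We compute modulo left multiples of $h=\tanh\frac\alpha2$, noting that $\nabla h=\frac12(1-h^2)\alpha$. Write $\partial_\alpha X=hX'$ and $L=\Delta-h^{-1}\partial_\alpha+\partial_v$, where $v=\sum_{\beta\ne\alpha}k_\beta\coth\frac\beta2\cdot\beta$. First,
\[
\partial_\alpha\Delta X=\Delta hX'\equiv\partial_\alpha X'=\partial_\alpha h^{-1}\partial_\alpha X .
\]
Next, $\partial_\alpha\partial_vX=\partial_vhX'+\partial_{v'}X$, where $v'=\partial_\alpha v=\nabla(v,\alpha)$ because $v$ is a gradient. By (d) and the primitivity of $\alpha$, the function $h$ divides $(v,\alpha)$. So the first term is congruent to $0$, and $v'$ is congruent to a multiple of $\alpha$. The second term is then also congruent to $0$. Thus $\partial_\alpha LX\equiv0$.
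\end{proof}

\begin{lemma}\label{pieri}
For $m\ge2$ there is a finite expansion
\[
\theta^m\Phi_0(\lambda)=\sum_{\nu\in\Lambda} b_\nu(\lambda)\,\Phi(\lambda+\nu)
\]
with rational coefficients. As $\lambda\to\infty$ along a generic ray, $b_\nu(\lambda)$ tends to the coefficient of $e^\nu$ in $\theta^{m-1}$.
\end{lemma}
\begin{proof}
A possibly infinite expansion exists by triangularity. The element $\theta^m\e$ lies in some $\QQ_Y\e$, which is $L$-stable and finitely generated over $\C[\lambda]^W$. Hence $\theta^m\Phi_0(\lambda)$ is killed by a monic polynomial in $L$ with coefficients in $\C[\lambda]^W$. The series $\Phi(\lambda+\nu)$ have distinct eigenvalues, so only finitely many of them occur.

Let $\omega=\prod_{\alpha\in R^+}(e^{\alpha/2}-e^{-\alpha/2})^{k_\alpha}=\omega_0/\theta$. Then $\omega L\omega^{-1}=\Delta-\omega^{-1}(\Delta\omega)$ has no first order term. The recursion for the coefficients therefore shows that $e^{-\lambda}\omega\Phi(\lambda)\to1$ coefficientwise. Likewise $e^{-\lambda}\omega_0\Phi_0(\lambda)\to1$. Multiplying the expansion by $e^{-\lambda}\omega$ gives the last claim.
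\end{proof}

\section{The shift operator}\label{s4}

\begin{thm}\label{shift}
There is a quasi-invariant operator $\SS\in\B$, of order $N$ and with principal symbol $\theta\prod_{\alpha\in R_1^+}\lambda_\alpha$, such that
\begin{equation}\label{int}
(L+\rho^2)\,\SS=\SS\,(L_0+\rho_0^2).
\end{equation}
For every dominant chamber $C$, the series $\SS\Phi_0(\lambda)$ has exponents in $\lambda-\rho_C-\N\Sigma_C$, and its coefficient at $e^{\lambda-\rho_C}$ is $\tc_{1,C}(\lambda)$. In particular $\SS\Phi_0(\lambda)=\tc_1(\lambda)\Phi(\lambda)$ whenever both sides are defined.
\end{thm}

The proof takes the rest of this section.

\subsection{Existence of an intertwiner}
\begin{lemma}\label{exist}
There is a nonzero $X\in\QQ_Z\e$ with $(L+\rho^2)X=X(L_0+\rho_0^2)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{pieri} with $m=3$. The constant term of $\theta^2$ is, up to sign, the sum of the squares of the coefficients of $\theta$. Hence $b_0\neq0$. Choose a finite $W$-stable set $E$ containing all $\nu$ with $b_\nu\neq0$, and write
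\[
\prod_{\nu\in E\setminus\{0\}}\big(z+\rho^2-(\lambda+\nu)^2\big)=\sum_jz^jq_j(\lambda),\qquad q_j\in\C[\lambda]^W .
\]
By Lemma \ref{stable}, $X=\sum_jL^j\theta^3q_j(T)\e$ is a quasi-invariant element of $\B$, supported in $\nu_C+\Z R$. By construction $X\Phi_0(\lambda)$ is a nonzero multiple of $\Phi(\lambda)$. A differential operator that kills $\Phi_0(\lambda)$ for generic $\lambda$ is zero, as its leading term shows. The intertwining relation follows.

Let $C'$ be dominant and let $x\in C'$ be generic. Let $\mu$ maximize $(\mu,x)$ on the support of $X$. By \eqref{asym}, the leading terms of the relation give $(\partial+\mu+\rho_{C'})^2=(\partial+\rho_0)^2$. So $\mu=\nu_{C'}$. As the support is $W$-stable, it lies in $Z$.
\end{proof}

\subsection{A bound on the order}
\begin{prop}\label{order}
The right $\C[\lambda]$-module $\QQ_Z$ is free of rank one. Its generator has principal symbol $\theta\,h(\lambda)$, where $h$ divides $\prod_{\alpha\in R_1^+}\lambda_\alpha$.
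\end{prop}
\begin{proof}
Let $a\in\P_Z\otimes\C[\lambda]$ be a nonzero solution of \eqref{sys}. Its part of top degree in $\lambda$ is divisible by every $1-e^\alpha$. Comparing Newton polytopes, this part equals $\theta\,h(\lambda)$. In particular the coefficient of $e^{\nu_C}$ in $a$ is nonzero, so $\QQ_Z$ has rank at most one. By Lemma \ref{exist} it has rank one, and it is generated by a solution $a$ with coprime coefficients.

Homogenize $a$ with a new variable $z$. Then
\[
\big((\lambda,\alpha)+zA_\alpha\big)a\equiv0\pmod{1-e^\alpha},\qquad a|_{z=0}=\theta\,h .
\]
Let $g$ be an irreducible factor of $h$. Let $\OO$ be the local ring of $\C[\lambda,z]$ at the prime $\mathfrak m=(g,z)$. It is factorial, and the coefficients of $a$ remain coprime in it. We use the following fact. Given a linear system over $\OO$, choose a maximal set of its equations that are independent modulo $\mathfrak m$. Their solutions form a free direct summand, which reduces to the solution space of the whole system modulo $\mathfrak m$.

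Suppose that $g$ is not proportional to any $\lambda_\alpha$, $\alpha\in R_1$. The solutions modulo $\mathfrak m$ are then the multiples of $\theta$. So $a$ lies in a direct summand of rank one, and generates it by coprimality. This contradicts $a\equiv0$ modulo $\mathfrak m$.

So let $g=(\lambda,\alpha)$, and consider the equations for the singular roots other than $\pm\alpha$. Since $\alpha$ is primitive, their solutions modulo $\mathfrak m$ are spanned by $\theta$ and $\theta'=\theta\coth\frac\alpha2$. Hence $a=fu+f'u'$, where $u\equiv\theta$ and $u'\equiv\theta'$ span a direct summand, and $f,f'\in\OO$ are coprime. Choose $x_0$ with $(\alpha,x_0)=0$ and $\theta'(x_0)\ne0$, and set
\[
\ell(b)=\big(((\lambda,\alpha)+zA_\alpha)b\big)(x_0).
\]
Then $f\ell(u)+f'\ell(u')=0$, so $f$ divides $\ell(u')$. At $z=0$, the element $\ell(u')$ is $g$ times a unit. Therefore $f|_{z=0}$ is not divisible by $g^2$, and neither is $a|_{z=0}$. Thus $g$ is a simple factor of $h$.
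\end{proof}

Let $\SS$ be the generator. For $w\in W$, the element $\SS w\in\QQ_Z$ has the same order as $\SS$, so it is a scalar multiple of $\SS$. The scalar is the one by which $w^{-1}$ acts on $h$. It equals $1$, because $h$ does not vanish identically on any mirror. Hence $\SS=\SS\e\in\B$. The operator of Lemma \ref{exist} is $\SS\,p(T)$ for some $p\ne0$. Cancelling $p(T)$ gives \eqref{int}.

\subsection{The leading coefficients}
Write $\SS$ in the form \eqref{pbw}, with support in $Z$, and put $p_C=p_{\nu_C}$ for dominant $C$. Each $p_C$ is nonzero and has degree at most $N$. We must show that $g_C=p_C/\tc_{1,C}$ is a constant independent of $C$.

Let $C,C'$ be dominant chambers adjacent along $\alpha=0$, with $\alpha>0$ on $C$. Grade exponents by a generic point of the common wall. By \eqref{asym}, the top part of $\SS$ is
\[
e^{\nu_C}p_C(\partial+\rho_0)+e^{\nu_C-\alpha}p_{C'}(\partial+\rho_0).
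\]
The top part of $\partial_\alpha\SS$ is divisible by $1-e^\alpha$, so $(\lambda-\rho_C,\alpha)p_C+(\lambda-\rho_{C'},\alpha)p_{C'}=0$. By Lemma \ref{rho} this reads
\[
(\lambda_\alpha+1)p_C+(\lambda_\alpha-1)p_{C'}=0,
\]
that is, $g_C=g_{C'}$. So $g=g_C$ does not depend on $C$.

For $\beta\in\Pi$, choose a dominant $C$ with wall $\beta=0$. Then $s_\beta$ fixes $\nu_C$ and $\tc_{1,C}$. From $s_\beta\SS=\SS$ we get $s_\beta p_C(T)\e=p_C(T)\e$, and \eqref{hecke} gives $s_\beta p_C=p_C$. Hence $g$ is $W$-invariant.

A pole of $g$ lies on a hyperplane $\lambda_\alpha=1$, where $\alpha\in R_1$ is positive on every dominant chamber. By invariance, the same would hold for every $w\alpha$. Then $\alpha$ would be positive on all chambers, which is absurd. So $g$ is a polynomial. Its degree is at most $0$, and we normalize $\SS$ so that $g=1$. Since $Z\subset\nu_C-\N\Sigma_C$, all claims of Theorem \ref{shift} follow. \qed

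\section{The value at the origin}\label{s5}

\subsection{The rational limit}
Expand operators at $x=0$ into homogeneous parts, where $x$ has degree $1$ and $\partial$ has degree $-1$. A superscript $r$ denotes the lowest part. Thus
\[
L^r=\Delta+\sum_{\alpha\in R^+}\frac{2k_\alpha}{\alpha}\,\partial_\alpha,\qquad \theta^r=\prod_{\alpha\in R_1^+}\alpha,\qquad L^r\SS^r=\SS^rL_0^r .
\]

\begin{prop}\label{zero}
The operator $\SS^r$ has degree $0$ and principal symbol $\theta^r\prod_{\alpha\in R_1^+}\lambda_\alpha$. There is a constant $\kappa'$ such that $\SS^r1=\kappa'$ and $(\SS f)(0)=\kappa' f(0)$ for every $W$-invariant analytic function $f$.
\end{prop}
\begin{proof}
Let $d$ be the degree of $\SS^r$. The principal symbol of $\SS$ shows that $d\le0$. For the reverse inequality we use a standard argument with symbols.

The operator $(\theta^r)^{-1}L^r\theta^r$ differs from $L_0^r$ by a function. So the principal symbol $s(x,\lambda)$ of $(\theta^r)^{-1}\SS^r$ satisfies $\sum_i\lambda_i\,\partial s/\partial x_i=0$. Thus $s$ is constant along the lines $x+\R\lambda$. Its poles can lie only on root hyperplanes, and a generic line meets all of these. So $s$ is a polynomial. Its degree in $\lambda$ is at most $N$, whence $d-N\ge-N$.

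Therefore $d=0$. As $\SS f$ is analytic, its part of degree zero, which is $f(0)\,\SS^r1$, equals $(\SS f)(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Let $\lambda$ be good and non-resonant. By (H2) and Theorem \ref{shift},
\begin{equation}\label{comp}
\big(\SS F_0(\lambda)\big)_1=\frac{\tc(\lambda)}{\tc_0(\rho_0)}\,\Phi(\lambda).
\end{equation}
Let $P=\Phi(\rho+\mu)$ be as in part (3), and choose $\Lambda$ to contain $\mu$. Then $P=PF_0(\rho_0)$ lies in $\E(\rho)$, and $P=P_1$. Lemma \ref{inj} and \eqref{comp} give
\begin{equation}\label{poly}
\SS F_0(\rho+\mu)=\frac{\tc(\rho+\mu)}{\tc_0(\rho_0)}\,P .
\end{equation}
By Lemma \ref{rho}, $(\rho,\sigma)<0$ for $\sigma\in\Sigma$. So $\rho$ is non-resonant, $\Phi(\rho)=1$, and $\tc(\rho)\ne0$. Taking $\mu=0$ and $x=0$ in \eqref{poly}, we obtain
\[
\kappa'=\kappa\ne0 .
\]

Now define $F(\lambda)=\kappa^{-1}\SS F_0(\lambda)$. It has the stated regularity and invariance, and it has the stated expansion by (H2) and Theorem \ref{shift}. Part (1) is Proposition \ref{zero}. Part (3) is \eqref{poly} at $x=0$. The first half of (2) holds because $\SS$ is quasi-invariant.

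To prove \eqref{inv}, we may assume $\alpha\in R_1^+$. Let $\lambda$ be a generic point of the hyperplane $\lambda_\alpha=1$. It is good, since $\alpha$ is not proportional to any root of $R_0$. The only solution of $\eta^2=2(\lambda,\eta)$ in $\N\Sigma\setminus\{0\}$ is $\eta=\alpha$. Moreover $\lambda-\alpha$ is non-resonant and $\tc(\lambda-\alpha)\ne0$. Since $\tc_1(\lambda)=0$, the series $\SS\Phi_0(\lambda)$ has zero leading coefficient, so it is a multiple of $\Phi(\lambda-\alpha)$. By Lemma \ref{inj}, $F(\lambda)$ is a multiple of $F(\lambda-\alpha)$, and by (1) they are equal. \qed

The argument applies to every dominant chamber, while $\SS$ and $\kappa'$ do not depend on the chamber. So $F$ and $\kappa$ do not depend on it either, and
\begin{equation}\label{one}
F(\rho_C,x)=1\qquad\text{for all dominant }C .
\end{equation}

\section{The integrals}\label{s6}

\subsection{Proof of Theorem \ref{B}}
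Let $m_0=\prod_{\beta\in R_0^+}(-i\beta)^{2k_\beta}$ and $m=m_0(\theta^r)^{-2}$. Let $\SS^*$ be the formal adjoint of $\SS^r$, in the sense that
\[
\int(\SS^rf)\,g\,m=\int f\,(\SS^*g)\,m_0 .
\]
It has degree $-2N$ and principal symbol $(-1)^N(\theta^r)^{-1}\prod_{R_1^+}\lambda_\alpha$. Since $L^r$ and $L_0^r$ are formally self-adjoint for $m$ and $m_0$, we have $L_0^r\SS^*=\SS^*L^r$.

Put $d=n+2\sum_{R^+}k_\alpha$, so that $d_0=d+2N$. The function $G=\tau^{-d/2}e^{-x^2/4\tau}$ satisfies $\partial_\tau G=L^rG$. Hence
\[
\SS^*G=\tau^{-d_0/2}e^{-x^2/4\tau}\sum_{j=0}^N\tau^jv_j(x)
\]
satisfies the heat equation for $L_0^r$. Here $v_j$ is homogeneous of degree $-2j$, and the principal symbol gives $v_0=\prod_{R_1^+}1/\alpha^2$. The heat equation says that $-jv_j=L_0^rv_{j-1}$. As $v_0$ is constant, $v_j=0$ for $j>0$. At $\tau=\frac12$ we obtain
\[
\SS^*e^{-x^2/2}=\prod_{\alpha\in R_1^+}\frac2{\alpha^2}\cdot e^{-x^2/2}.
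\]
Now integrate by parts on $V+iy$ with $f=1$ and $g=e^{-x^2/2}$. There are no boundary terms. Since $\SS^r1=\kappa$ and $(-i\alpha)^{-2}=-\alpha^{-2}$, this proves the first formula.

For $R_0$, formula \eqref{mm} is Opdam's evaluation \cite{O1}, combined with Macdonald's product for the Poincar\'e polynomial, which accounts for the shift of the contour; see \cite[\S4]{FHV}. Write the Gamma product in \eqref{mm} as $c^*(\rho)$. By the reflection formula, $c_0^*\tc_0$ is invariant under translation by $\Lambda$, and $c^*\tc=(-1)^Nc_0^*\tc_0$. So $c^*(\rho)=(-1)^N\kappa^{-1}c_0^*(\rho_0)$, and \eqref{mm} follows for $R$. \qed

\subsection{A Pieri formula}
\begin{lemma}\label{pieri2}
There are meromorphic functions $d_\nu$ such that
\[
\theta^2F_0(\lambda)=\sum_{\nu\in Z}d_\nu(\lambda)F(\lambda+\nu).
\]
For dominant $C$ we have $d_{-\nu_C}(\lambda)=\kappa\,\tc_0(-\lambda)/\tc_C(\nu_C-\lambda)$.
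\end{lemma}
\begin{proof}
Lemma \ref{pieri} with $m=2$, together with \eqref{comp} and Lemma \ref{inj}, gives a finite expansion with $d_\nu=\kappa\,b_\nu(\lambda)\tc_0(\lambda)/\tc(\lambda+\nu)$. For generic $\lambda$ the functions $F(\lambda+\nu)$ have distinct eigenvalues. So the $d_\nu$ do not depend on the chamber, and $d_{w\nu}(w\lambda)=d_\nu(\lambda)$.

In a dominant chamber $C$, the series $\theta^2\Phi_0(\lambda)$ starts with $e^{\lambda+\nu_C-\rho_C}$. Thus only $\nu\in\nu_C-\N\Sigma_C$ occur, and
\[
d_{\nu_C}(\lambda)=\kappa\,\tc_0(\lambda)/\tc_C(\lambda+\nu_C).
\]
By $W$-invariance, only $\nu\in Z$ occur. Let $w_0\in W$ be the longest element. Applying the last formula to the dominant chamber $-w_0C$ at the point $w_0\lambda$ gives $d_{-\nu_C}(\lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
We first claim that $(\rho_0+\nu)^2\le\rho^2$ for $\nu\in Z$, with equality only when $\nu=-\nu_{C'}$ for a dominant $C'$. By strict convexity, the maximum is attained only at vertices. These are the points $-w\nu_{C'}$ with $C'$ dominant. The vector $\nu_{C'}$ is dominant for $R_0$, and $-\rho_0$ is strictly dominant. Hence $(\rho_0-w\nu_{C'})^2\le\rho_{C'}^2=\rho^2$, with equality only if $w\nu_{C'}=\nu_{C'}$. This proves the claim.

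Let $Z'$ be the rest of $Z$, and put
\[
q_\lambda(z)=\prod_{\nu\in Z'}\Big(1-\frac{z}{(\lambda+\nu)^2-\rho^2}\Big).
\]
By the claim, this is regular at $\lambda=\rho_0$. Apply $q_\lambda(L)$ to the identity of Lemma \ref{pieri2}; it kills the terms with $\nu\in Z'$. Then let $\lambda\to\rho_0$ along a generic direction $\epsilon$. The left side tends to $q_{\rho_0}(L)\theta^2$. On the right side we use \eqref{one}, and \eqref{gamma} for both $R$ and $R_0$. Since $|\Pi|=|\Sigma_{C'}|=n$, each term has a finite limit, and
\begin{equation}\label{K}
q_{\rho_0}(L)\,\theta^2=K,\qquad K=\kappa\sum_{C'\ \mathrm{dominant}}\frac{\gamma_0}{\gamma_{C'}}\cdot\frac{\prod_{\beta\in\Pi}(\epsilon,\beta)}{\prod_{\sigma\in\Sigma_{C'}}(\epsilon,\sigma)} .
\end{equation}
So the left side is a constant function, and $K$ does not depend on $\epsilon$.

To find $K$, take $\epsilon=\varpi_1+s\varpi_2+\dots+s^{n-1}\varpi_n$ and let $s\to0$. The numerator is $s^{n(n-1)/2}$. Let $V_j$ be the span of $\varpi_1,\dots,\varpi_j$. At most $n-j$ elements of $\Sigma_{C'}$ vanish on $V_j$. So the denominator vanishes to order at most $n(n-1)/2$, with equality exactly when every $V_j$ is spanned by a face of $C'$.

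In that case we can order $\Sigma_{C'}$ so that $\sigma_j$ vanishes on $V_{j-1}$. As $C'\subset C_0$, we have $(\sigma_j,\varpi_j)>0$. Then $\epsilon\in C'$ for small $s$, and so $C'=C$. Conversely, each $V_j$ is spanned by a face of $C$. For this chamber,
\[
\prod_j(\sigma_j,\varpi_j)=|\det\Sigma|/|\det\Pi|=[\Z R:\Z R_0]^{-1}.
\]
Therefore $K=\kappa\,\gamma_0\,[\Z R:\Z R_0]/\gamma$.

Since $q_{\rho_0}(0)=1$, equation \eqref{K} gives $\theta^2=K+Lg$, where $g$ is a polynomial in $L$ applied to $\theta^2$. By Lemma \ref{stable}, $g$ is an element of $\P$ supported in the Newton polytope of $\theta^2$. Let $\mathcal W$ be the integrand of $I(R)$. Then $(-1)^N\theta^2\mathcal W$ is the integrand of $I(R_0)$, which decays exponentially because $k<0$ and $R_0$ spans $V$. On the contour $\nabla g=O(|\theta|^2)$, and $\mathcal W\,Lg=\operatorname{div}(\mathcal W\,\nabla g)$. So $\int\mathcal W\,Lg=0$, and $I(R_0)=(-1)^NK\,I(R)$. \qed

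\begin{remark}\label{param}
In the families of Example \ref{fam}, the integral $M(R)$ is analytic in the parameters whenever the form is positive definite. The same holds for $I(R)$ when, in addition, the multiplicities are negative. Generic parameters are dense in the latter region. So Theorems \ref{B} and \ref{C} extend to these regions by analytic continuation.

The coefficients of $\SS$ are the unique solution of a linear system, so they are rational in the parameters. Thus \eqref{int} and Proposition \ref{zero} hold identically, and Theorem \ref{A}(1),(2) hold meromorphically in the parameters.
\end{remark}

\subsection{The exceptional cases}\label{exc}
We use the distinguished chamber in which $\varpi_1$ is proportional to $\varepsilon_1$ for $D(2,1;a)$, and to $\delta$ for $F(4)$ and $G(3)$. Then $\nu_C$ is $2\varepsilon_1$, $2\delta$ and $3\delta$ respectively, and the index $[\Z R:\Z R_0]$ is $2$, $2$ and $1$. Only one rank-one factor of $R_0$ contributes to $\kappa$ and $\gamma/\gamma_0$. The rest is substitution of the values $\rho_\alpha$, $\alpha\in R_1^+$, which we list.

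For $D(2,1;a)$, the numbers $-A\rho_\alpha$ are $A$, $4(a_1+a_2)-A$, $4(a_1+a_3)-A$ and $4a_1+A$. We obtain
\[
\frac{M(R)}{M(R_0)}=\frac1{16A(a_1+a_2)(a_1+a_3)(a_2+a_3)},\qquad \frac{I(R)}{I(R_0)}=\frac14\prod_{j=1}^3\frac{k_j}{2k_j-1}.
\]
Here $I(R_0)$ is a product of three beta integrals $\frac12B(-k_j,-k_j)$, and putting $s_j=1-k_j$ gives \eqref{d21}.

For $F(4)$, the numbers $-3(1+t)\rho_\alpha$ are $3+3t$, $5+9t$, $3+15t$, $1+21t$, $5+21t$, $3+27t$, $1+33t$ and $3+39t$. We obtain
\begin{align*}
\frac{M(R)}{M(R_0)}&=\frac{128}{81(1+t)(1+2t)(1+3t)^2(2+3t)(1+6t)(1+9t)},\\
\frac{I(R)}{I(R_0)}&=\frac{(1-t)(1+5t)(9t-1)(15t-1)}{1024(1+2t)(2+3t)(1+6t)}.
\end{align*}

For $G(3)$, the numbers $-(1+t)\rho_\alpha$ are $1+t$, $2+3t$, $1+5t$, $3+9t$, $2+11t$ and $3+13t$. We obtain
\begin{align*}
\frac{M(R)}{M(R_0)}&=\frac1{576(1+t)(1+2t)(1+4t)(3+4t)^2(3+8t)},\\
\frac{I(R)}{I(R_0)}&=\frac{(2+t)(2+3t)(2+5t)(1+3t)(1+6t)(1+10t)}{36\,t\,(1+4t)(3+4t)^2(3+8t)}.
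\end{align*}

\begin{example}
For $D(2,1;a)$ with $a=(2,1,1)$, and for $F(4)$ with $t=\frac13$, the roots of nonzero multiplicity form Coxeter arrangements of types $A_3$ and $D_4$ with $k=-1$. In both cases $M(R_0)=1$. Our formulas give $M(R)=1/1152$ and $M(R)=2/405$. After rescaling the roots, these agree with the values for those arrangements in \cite[\S4]{FHV}.
\end{example}

\end{document}
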